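\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{font=\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ad}{ad}

\title{An embedding of free $\Q$-groups and parafree groups\\ in the group of formal diffeomorphisms of the line}
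\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely generated group $G$ with $H_2(G;\Q)=0$ embeds in the group of formal diffeomorphisms of the line tangent to the identity if and only if $G$ is residually torsion-free nilpotent. Free $\Q$-groups of finite rank have such embeddings with rational coefficients, and finitely generated parafree groups have such embeddings with integer coefficients. We deduce that the fundamental group of the closed nonorientable surface of genus $3$ is a group of germs of real analytic diffeomorphisms, which settles the case left open by Cantat, Cerveau, Guirardel, and Souto. The proof combines symbols of differential operators, Fox derivatives, and the approximation theorem of L\"uck and Schick.
\end{abstract}

\section{Introduction}

Cantat, Cerveau, Guirardel, and Souto \cite{CCGS}, answering a question of Ghys, embedded the fundamental groups of closed orientable surfaces, and of closed nonorientable surfaces of genus at least $4$, in the group $\Diff(\R,0)$ of germs at $0$ of real analytic diffeomorphisms fixing $0$. Their theorem omits exactly one closed hyperbolic surface, the nonorientable surface of genus $3$, with fundamental group
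\begin{equation}\label{eq:genus3}
\Pi=\langle a,b,c\mid a^2b^2c^2=1\rangle.
\end{equation}
The other hyperbolic surface groups are fully residually free, whereas every homomorphism from $\Pi$ to a free group has cyclic image, by Lyndon \cite{Lyndon}. In this note, we show that $\Pi$ also embeds in $\Diff(\R,0)$. This is derived from a general embedding theorem for formal diffeomorphisms, which needs no homomorphisms to free groups.

The statement requires a few definitions. For a commutative ring $R$, let
\[
\cG(R)=\{z+a_1z^2+a_2z^3+\cdots\mid a_j\in R\},
\]
a group under composition. A group $G$ is \textit{parafree} if it is residually nilpotent and there is a free group $F$ with $G/\gamma_nG\simeq F/\gamma_nF$ for all $n$, where $\gamma_n$ denotes the lower central series (see Baumslag \cite{Baumslag1967}). A \textit{$\Q$-group} is a group in which every element has a unique $n$-th root for every $n\ge1$. If $F$ is free on $x_1,\ldots,x_d$, we write $F^\Q$ for the free $\Q$-group on the same generators, as constructed by Baumslag \cite{Baumslag1960}.

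\begin{samepage}
\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item Let $G$ be a finitely generated group with $H_2(G;\Q)=0$, and let $k$ be a field of characteristic zero. Then, $G$ embeds in $\cG(k)$ if and only if $G$ is residually torsion-free nilpotent.
\item Every finitely generated parafree group embeds in $\cG(\Z)$.
\item Every free $\Q$-group of finite rank embeds in $\cG(\Q)$.
\item The group $\Pi$ of \eqref{eq:genus3} embeds in $\cG(\Q)$ and in $\Diff(\R,0)$.
\end{enumerate}
\end{theorem}
\end{samepage}

The criterion in (i) applies, for example, to every finitely generated one-relator group whose relator lies outside the commutator subgroup. The hypothesis on $H_2$ cannot be dropped; see Remark~\ref{rem:hypotheses}. The embedding in (iii) converges over $\Q_p$ for every prime $p$, by Proposition~\ref{prop:padic}. Over $\R$, we obtain convergent embeddings only for the groups of Proposition~\ref{prop:real}, which include $\Pi$, and these embeddings are not tangent to the identity.

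We now compare Theorem~\ref{thm:main} with earlier work. Brudnyi \cite{Brudnyi} used the big powers condition to embed finitely generated fully residually free groups in the group of formal diffeomorphisms. Like \cite{CCGS}, this does not cover $\Pi$, nor the free $\Q$-group of rank $2$, which contains $\Pi$. Jaikin-Zapirain \cite{Jaikin} solved a problem of Baumslag by proving that $F^\Q$ is residually torsion-free nilpotent. Equivalently, $F^\Q$ embeds in the group of exponentials of formal Lie series. We use his theorem, and (iii) strengthens it: the embedding stays injective after all identities of the Lie algebra of vector fields on the line are imposed. Whether $F^\Q$ is linear is a problem of Kapovich (see \cite{Jaikin} and \cite[Problem~13.39(b)]{Kourovka}), which we do not settle.

The idea of proving that a homomorphism is injective by comparing ranks of Fox matrices is taken from \cite{Jaikin}. The linear independence in Lemma~\ref{lem:independence} is a condition of the type introduced by Hughes \cite{Hughes}, and the way we use it in Lemma~\ref{lem:reduction} is related to the universality theorem in Jaikin-Zapirain \cite{JaikinHughes}. The use of Koenigs linearization together with a generic choice of coefficients comes from \cite{CCGS}.

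The proof proceeds as follows. In \S\ref{sec:operators}, we study a group $W$ of operators which models the action of formal diffeomorphisms on vector fields. We show that if the rows of a matrix over the group algebra of a finitely generated subgroup of $W$ become dependent as rows of operators, then they are dependent over all sufficiently large torsion-free nilpotent quotients of that subgroup. The central argument is in \S\ref{sec:injectivity}. Differentiating a relation satisfied by generic diffeomorphisms shows that its Fox derivatives vanish as operators. By \S\ref{sec:operators}, they then vanish in an enveloping algebra. This moves the relation one step down the derived series of the ideal of identities, and iteration shows that the relation is trivial. In \S\ref{sec:specialization}, we replace the generic diffeomorphisms by power series with integer coefficients. Theorem~\ref{thm:main} and the convergence statements are proved in \S\ref{sec:proof}.

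Throughout, Lie algebras and enveloping algebras are over $\Q$, and a hat denotes the completion of a graded object with respect to the degree. The rows of a matrix $B$ over a ring $R$ are \textit{dependent over $R$} if $vB=0$ for some nonzero row $v$ with entries in $R$. Noetherian means left and right Noetherian. A Noetherian domain is an Ore domain, so it has a division ring of fractions, in which finitely many elements have a common left denominator. A crossed product of a division ring with a polycyclic group is Noetherian (see McConnell--Robson \cite[Chapters~1 and~2]{MR}).

\section{The group \texorpdfstring{$W$}{W} and its group algebra}\label{sec:operators}

In this section, $K$ is a field of characteristic zero with a derivation $a\mapsto a'$. In \S\ref{ss:rings}, we define the group $W$ and a chain of rings adapted to its natural filtration. In \S\ref{ss:cosets}, we prove that cosets in $W$ are linearly independent over these rings. The result needed later is Proposition~\ref{prop:transfer}, which is proved in \S\ref{ss:nilpotent}.

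\subsection{The rings \texorpdfstring{$R_n$}{Rn}}\label{ss:rings}

Let $K[\partial]$ be the ring of differential operators over $K$, so that $\partial a=a\partial+a'$. Let
\[
\cD=K[\partial][[\eps]],
\]
where $\eps$ is central. This ring is a domain. We extend the derivation to $K[[\eps]]$ coefficientwise. For $a,b\in K[[\eps]]$, let
\begin{equation}\label{eq:L}
[a,b]=ab'-a'b\quad\text{and}\quad L_a=a\partial-a'\in\cD.
\end{equation}
The first formula is the bracket of vector fields, and the operator $L_a$ sends $b$ to $[a,b]$. A direct calculation gives $L_aL_b-L_bL_a=L_{[a,b]}$. For $n\ge1$, let
\[
W_n=\{\exp L_a\mid a\in\eps^nK[[\eps]]\}\subseteq\cD^\times,\quad\text{and let}\quad W=W_1.
\]
By the Baker--Campbell--Hausdorff formula, $W$ is a group, each $W_n$ is normal in $W$, and $W/W_n$ is torsion-free nilpotent. Moreover, $\bigcap_nW_n=1$, and taking the coefficient of $\eps^n$ in $a$ identifies $W_n/W_{n+1}$ with the additive group of $K$.

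For $n\ge0$, define the \textit{$n$-weight} of a monomial $c\,\eps^i\partial^j$, with $c\in K^\times$, to be $i-nj$. The product of two monomials of $n$-weights $\alpha$ and $\beta$ is a finite sum of monomials of $n$-weight at least $\alpha+\beta$. Hence, the elements of $\cD$ all of whose monomials have nonnegative $n$-weight form a closed subring $\widetilde R_n$. Those which, in addition, have only finitely many monomials of each $n$-weight form the subring
\[
R_n=\Bigl\{{\textstyle\sum_{i\ge0}}\,\eps^ip_i(\eps^n\partial)\Bigm| p_i\text{ is a polynomial with left coefficients in }K\Bigr\}.
\]
We have $\cD=R_0\supseteq R_1\supseteq R_2\supseteq\cdots$. If $n\ge1$, then the terms created by moving $\partial$ past a coefficient have strictly larger $n$-weight. Therefore, the part of $n$-weight zero defines a continuous ring homomorphism
\begin{equation}\label{eq:symbol}
\sigma_n\colon\widetilde R_n\longrightarrow K[[\xi]],\qquad
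{\textstyle\sum_{i,j}}\,c_{ij}\eps^i\partial^j\longmapsto{\textstyle\sum_j}\,c_{nj,j}\,\xi^j,
\end{equation}
where $\xi$ is central. It induces an isomorphism $R_n/\eps R_n\simeq K[\xi]$.

\begin{lemma}\label{lem:rings}
Let $n\ge0$.
\begin{enumerate}[label=(\roman*)]
\item The ring $R_n$ is a Noetherian domain.
\item We have $W_{n+1}\subseteq1+\eps R_n$.
\item If $g\in W$ and $s\in R_n$, then $gsg^{-1}\in s+\eps R_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ring $R_n$ is separated and complete for the filtration by the ideals $\eps^iR_n$. The associated graded ring is $K[\xi][\eps]$ if $n\ge1$ and $K[\partial][\eps]$ if $n=0$. It is a Noetherian domain in both cases, hence so is $R_n$.

(ii) If $a\in\eps^{n+1}K[[\eps]]$, then $L_a=(\eps^{-n}a)(\eps^n\partial)-a'\in\eps R_n$. Since $R_n$ is complete, $\exp L_a\in1+\eps R_n$.

(iii) Write $g=\exp L_a$ with $a\in\eps K[[\eps]]$. The derivation $\ad L_a$ of $\cD$ sends $c\in K$ to $ac'$, and it sends $\eps^n\partial$ to $-a'\eps^n\partial+\eps^na''$. Both lie in $\eps R_n$. By the Leibniz rule and completeness, $\ad L_a$ maps $R_n$ into $\eps R_n$. The assertion follows from $gsg^{-1}=\sum_{i\ge0}(\ad L_a)^i(s)/i!$.
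\end{proof}

Let $E_n$ be the division ring of fractions of $R_n$. We regard these as subrings of $E_0$, so that $E_0\supseteq E_1\supseteq E_2\supseteq\cdots$. By Lemma~\ref{lem:rings}, the ring $E_n$ contains $W_{n+1}$ and is normalized by $W$.

\subsection{Linear independence of cosets}\label{ss:cosets}

The elements of $R_n$ have polynomial images under $\sigma_n$, while those of $W_n$ have exponential images. This contrast gives the next lemma.

\begin{lemma}\label{lem:independence}
Let $n\ge0$. Elements of $W$ lying in distinct cosets of $W_{n+1}$ are left linearly independent over $E_n$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. For $n=0$, there is only one coset. Let $n\ge1$.

Consider first elements $g_1,\ldots,g_t$ of $W_n$ whose images $a_1,\ldots,a_t$ in $W_n/W_{n+1}=K$ are distinct. Then, $g_l\in\widetilde R_n$ and $\sigma_n(g_l)=\exp(a_l\xi)$. Suppose $\sum_lq_lg_l=0$, where the $q_l\in E_n$ are not all zero. After clearing left denominators and dividing by a power of $\eps$, we may assume that all $q_l$ lie in $R_n$ and that some $q_l$ lies outside $\eps R_n$. Applying \eqref{eq:symbol}, we obtain a nontrivial relation
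\[
{\textstyle\sum_l}\,\sigma_n(q_l)\exp(a_l\xi)=0,\quad\text{with}\quad\sigma_n(q_l)\in K[\xi].
\]
But the summands are generalized eigenvectors of the $K$-linear operator $d/d\xi$ for the distinct eigenvalues $a_l$. This is a contradiction.

Now, let $g_1,\ldots,g_t\in W$ be distinct modulo $W_{n+1}$, and suppose $\sum_lq_lg_l=0$ with $q_l\in E_n$. If $h$ ranges over representatives of the cosets of $W_n$ that occur, the relation reads
\[
\sum_h\Bigl(\sum_{g_l\in W_nh}q_l\,g_lh^{-1}\Bigr)h=0.
\]
The inner sums belong to $E_{n-1}$, so they vanish by induction. By the preceding paragraph, every $q_l$ is zero.
\end{proof}

\subsection{Passage to nilpotent quotients}\label{ss:nilpotent}

Let $\Gamma$ be a finitely generated subgroup of $W$, and let $B$ be a matrix over $\Q[\Gamma]$. The inclusion of $\Gamma$ in $\cD^\times$ extends to a homomorphism $\Q[\Gamma]\to\cD$. We keep the notation $B$ for the images of $B$ under this and other ring homomorphisms.

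\begin{lemma}\label{lem:reduction}
Suppose the rows of $B$ are dependent over $\cD$. Let $n\ge1$, and let $\overline\Gamma=\Gamma/(\Gamma\cap W_{n+1})$. Then, the rows of $B$ are dependent over $\Q[\overline\Gamma]$.
\end{lemma}

\begin{proof}
Let $\Theta$ be a transversal of $\Gamma\cap W_{n+1}$ in $\Gamma$. By Lemmas~\ref{lem:rings} and~\ref{lem:independence}, the sums
\[
S={\textstyle\bigoplus_{g\in\Theta}}\,E_ng\quad\text{and}\quad S^0={\textstyle\bigoplus_{g\in\Theta}}\,R_ng
\]
are direct, and they are subrings of $E_0$ containing $\Gamma$. The ring $S$ is a crossed product of $E_n$ with the finitely generated nilpotent group $\overline\Gamma$. Thus, $S$ is a Noetherian domain, and its division ring of fractions lies in $E_0$. The rank of a matrix over a division ring does not change under extension of the division ring. Since the rows of $B$ are dependent over $E_0$, there is therefore a nonzero row $v$ over $S$ with $vB=0$. Multiplying on the left by a nonzero element of $R_n$ and dividing by a power of $\eps$, we may assume that the entries of $v$ lie in $S^0$ and do not all lie in $\eps S^0$.

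By Lemma~\ref{lem:rings}(ii) and~(iii), the additive map
\[
S^0\longrightarrow K[\xi]\otimes_\Q\Q[\overline\Gamma]\quad\text{defined by}\quad sg\longmapsto\sigma_n(s)\otimes\bar g
\]
is a ring homomorphism. Its kernel is $\eps S^0$, and it sends each element of $\Gamma$ to its class in $\overline\Gamma$. The image $\bar v$ of $v$ is thus nonzero and satisfies $\bar vB=0$. As the entries of $B$ now lie in $\Q[\overline\Gamma]$, a suitable $\Q$-linear map $K[\xi]\to\Q$ takes $\bar v$ to a nonzero row over $\Q[\overline\Gamma]$ with the same property.
\end{proof}

We will need this conclusion for filtrations of $\Gamma$ other than the one induced by $W$. Call a chain $\Lambda_1\supseteq\Lambda_2\supseteq\cdots$ of normal subgroups of a group $\Gamma$ \textit{admissible} if $\bigcap_n\Lambda_n=1$ and each $\Gamma/\Lambda_n$ is torsion-free nilpotent. We use the following known result.

\begin{theorem}[L\"uck, Schick]\label{thm:approximation}
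Let $\Gamma$ be any finitely generated group with an admissible chain $(\Lambda_n)$, and let $B$ be a matrix over $\Q[\Gamma]$. As $n\to\infty$, the rank of $B$ over the division ring of fractions of $\Q[\Gamma/\Lambda_n]$ converges to the von Neumann rank of $B$ over $\Gamma$. In particular, the limit does not depend on the chain.
\end{theorem}

Here, the convergence of the von Neumann ranks over the groups $\Gamma/\Lambda_n$ is the extension by Schick \cite{Schick} of L\"uck's approximation theorem to amenable quotients (see also L\"uck \cite[Chapter~13]{Lueck}). For a torsion-free nilpotent group, the von Neumann rank equals the rank over the division ring of fractions, by Linnell \cite{Linnell}.

\begin{proposition}\label{prop:transfer}
Let $\Gamma$ be a finitely generated subgroup of $W$, and let $B$ be a matrix over $\Q[\Gamma]$ whose rows are dependent over $\cD$. If $(\Lambda_n)$ is any admissible chain in $\Gamma$, then the rows of $B$ are dependent over $\Q[\Gamma/\Lambda_n]$ for all sufficiently large $n$.
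\end{proposition}

\begin{proof}
Let $t$ be the number of rows of $B$. Along the admissible chain $(\Gamma\cap W_{n+1})$, the ranks of $B$ are at most $t-1$ by Lemma~\ref{lem:reduction}. By Theorem~\ref{thm:approximation}, the ranks along $(\Lambda_n)$ converge to a limit which is at most $t-1$. Being integers, they are eventually at most $t-1$. Clearing left denominators gives the required dependence.
\end{proof}

\section{Injectivity of the generic representation}\label{sec:injectivity}

Fix $d\ge1$. Let $\ff$ be the free Lie algebra on $y_1,\ldots,y_d$, graded by degree, and let $T=\Q\langle\!\langle y_1,\ldots,y_d\rangle\!\rangle$ be the completion of its enveloping algebra. Let
\[
M=\exp\widehat\ff\subseteq T^\times\quad\text{and}\quad x_i=\exp y_i.
\]
By Magnus's theorem, the $x_i$ freely generate a free subgroup $F$ of $M$. The group $M$ is the inverse limit of the Malcev completions of the groups $F/\gamma_nF$.

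From now on, $K$ is the fraction field of the ring of differential polynomials over $\Q$ in differential indeterminates $f_1,\ldots,f_d$. It is a Lie algebra under the bracket \eqref{eq:L}. Let $\fn$ be the kernel of the homomorphism $\ff\to K$ given by $y_i\mapsto f_i$, which we write as $\ell\mapsto\ell(f)$. The ideal $\fn$ is graded, since an element of degree $j$ is sent to a homogeneous differential polynomial of degree $j$. Consider the continuous ring homomorphism
\[
\tau\colon T\longrightarrow\cD\quad\text{defined by}\quad y_i\longmapsto\eps L_{f_i}.
\]
If $\ell\in\widehat\ff$ has homogeneous components $\ell_j$, then $\tau(\ell)=L_a$ with $a=\sum_j\eps^j\ell_j(f)$. Hence, $\tau$ restricts to a homomorphism $M\to W$ with kernel $\exp\widehat\fn$. The aim of this section is to show that this kernel meets the groups of interest trivially.

\begin{proposition}\label{prop:injective}
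Let $H$ be a finitely generated group with $F\le H\le M$ and $\dim H_1(H;\Q)=d$. Then, $\tau$ is injective on $H$.
\end{proposition}

We prove two lemmas on Fox derivatives in \S\ref{ss:fox}. In \S\ref{ss:matrices}, we use the hypothesis on $H_1(H;\Q)$ to encode the Fox derivatives of an element of $H$ in finite matrices over $\Z[H]$. Proposition~\ref{prop:transfer} is applied to these matrices in \S\ref{ss:proof-injective}.

\subsection{Fox derivatives}\label{ss:fox}

Every $t\in T$ has a unique expression $t=t_0+\sum_iD_i(t)y_i$ with $t_0\in\Q$ and $D_i(t)\in T$. For $\ell\in\widehat\ff$, let $\kappa(\ell)=\sum_{j\ge0}\ell^j/(j+1)!$, which is a unit of $T$. For $g,h\in M$ and $\ell,\tilde\ell\in\widehat\ff$, the definition gives
\begin{gather}
D_i(gh)=D_i(g)+gD_i(h),\label{eq:cocycle}\\
D_i([\ell,\tilde\ell])=\ell D_i(\tilde\ell)-\tilde\ell D_i(\ell),\label{eq:bracket}\\
D_i(\exp\ell)=\kappa(\ell)D_i(\ell).\label{eq:exp}
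\end{gather}

\begin{lemma}\label{lem:derivative}
If $r\in M$ and $\tau(r)=1$, then $\tau(D_ir)=0$ for $1\le i\le d$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp} and continuity, it suffices to prove that $\tau(D_i\ell)=0$ for each homogeneous $\ell\in\fn$. Let $P\in K[\partial]$ be obtained from $D_i\ell$ by substituting $L_{f_j}$ for $y_j$. Then, $\tau(D_i\ell)$ is $P$ times a power of $\eps$.

The differential polynomial $\ell(f)$ is zero, so it remains zero when the $f_j$ are replaced by elements of any commutative differential $\Q$-algebra. Let $b\in K$, and work in $K[\eta]/(\eta^2)$, with $\eta'=0$. By \eqref{eq:bracket} and induction on the length of a bracket,
\[
\ell(f_1,\ldots,f_i+\eta b,\ldots,f_d)=\ell(f)+\eta P(b).
\]
Thus, $P$ annihilates $K$. If $P$ were nonzero, its kernel would be finite dimensional over the field of constants of $K$. But the constants are algebraically closed in $K$, so the powers of the nonconstant element $f_1$ are linearly independent over them. Therefore, $P=0$.
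\end{proof}

The second lemma is the classical Magnus embedding theorem for Lie algebras. We include its short proof.

\begin{lemma}\label{lem:magnus}
Let $\fa$ be an ideal of $\ff$, and let $\ell\in\fa$. If $D_i\ell$ has zero image in $U(\ff/\fa)$ for every $i$, then $\ell\in[\fa,\fa]$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be the augmentation ideals of $U(\ff)$ and $U(\fa)$. The kernel of $U(\ff)\to U(\ff/\fa)$ is $\fa U(\ff)$; hence, $\ell=\sum_i(D_i\ell)y_i\in\fa I$. Let $V$ be the span of the nonempty ordered monomials in a basis of a vector space complement of $\fa$ in $\ff$. By the Poincar\'e--Birkhoff--Witt Theorem, $I=J\oplus U(\fa)V$, so $\fa I=J^2\oplus JV$. Since $\ell\in\fa\subseteq J$, we conclude that $\ell\in\fa\cap J^2=[\fa,\fa]$.
\end{proof}

\subsection{The matrices attached to an element of \texorpdfstring{$H$}{H}}\label{ss:matrices}

Let $H$ be as in Proposition~\ref{prop:injective}, with generators $x_1,\ldots,x_d,h_1,\ldots,h_m$. The classes of the $x_i$ in $H_1(H;\Q)$ are independent, as their linear terms show, so they form a basis. Hence, for each $j$ there is an integer $n_j\ge1$ with $h_j^{n_j}\in F[H,H]$. This gives a word $w_j$ in the generators which represents $1$ in $H$, has exponent sum $n_j$ in $h_j$, and has exponent sum $0$ in $h_l$ for $l\ne j$.

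Let $r\in H$ be represented by a word $w$. Take the usual Fox derivatives of these words with respect to the $d+m$ generators, and evaluate them in $\Z[H]$. For $1\le i\le d$, we obtain a square matrix of size $m+1$,
\begin{equation}\label{eq:B}
B_i=\begin{pmatrix}A&c_i\\ b&e_i\end{pmatrix},\quad\text{where}\quad
A=\Bigl(\frac{\partial w_j}{\partial h_l}\Bigr)_{j,l},\ \
c_i=\Bigl(\frac{\partial w_j}{\partial x_i}\Bigr)_j,\ \
b=\Bigl(\frac{\partial w}{\partial h_l}\Bigr)_l,\ \
e_i=\frac{\partial w}{\partial x_i}.
\end{equation}
Over $T$, the constant term of $A$ is $\operatorname{diag}(n_1,\ldots,n_m)$; hence, $A$ is invertible over $T$. We have $D_ix_i=\kappa(y_i)$ and $D_ix_j=0$ for $j\ne i$. Applying \eqref{eq:cocycle} to the words $w_j$ and $w$ therefore yields, over $T$,
\begin{equation}\label{eq:column}
B_i\,\bigl(D_ih_1,\ldots,D_ih_m,\kappa(y_i)\bigr)^{\mathsf t}=(0,\ldots,0,D_ir)^{\mathsf t}.
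\end{equation}
Eliminating the $D_ih_l$, we find $D_ir=(e_i-bA^{-1}c_i)\kappa(y_i)$. Thus,
\begin{equation}\label{eq:row}
(-bA^{-1},\,1)\,B_i=\bigl(0,\ldots,0,(D_ir)\kappa(y_i)^{-1}\bigr).
\end{equation}

\subsection{Proof of \texorpdfstring{Proposition~\ref{prop:injective}}{Proposition 3.1}}\label{ss:proof-injective}

Let $N=H\cap\exp\widehat\fn$, and identify $\Gamma=H/N$ with the subgroup $\tau(H)$ of $W$. Define graded ideals of $\ff$ by $\fn_0=\fn$ and $\fn_{s+1}=[\fn_s,\fn_s]$. We claim that
\begin{equation}\label{eq:claim}
N=H\cap\exp\widehat{\fn_s}\quad\text{for every }s\ge0.
\end{equation}
Since $\fn_s$ is concentrated in degrees at least $2^s$, the claim implies $N=1$. It holds for $s=0$ by definition. Assume it for some $s$, and let $r=\exp\ell\in N$. We show in three steps that $\ell\in\widehat{\fn_{s+1}}$. Let $B_1,\ldots,B_d$ be the matrices \eqref{eq:B} attached to $r$, viewed over $\Q[\Gamma]$.

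\emph{Step 1: The rows of each $B_i$ are dependent over $\cD$.} Apply $\tau$ to \eqref{eq:row}. The right side becomes zero by Lemma~\ref{lem:derivative}, and the row on the left has last entry $1$.

\emph{Step 2: Each $D_ir$ has zero image in $\widehat U(\fg)$, where $\fg=\ff/\fn_s$.} Let $\fg_n$ be the quotient of $\fg$ by its components of degree greater than $n$. This is a finite-dimensional graded nilpotent Lie algebra. By \eqref{eq:claim} for $s$, the map $H\to\exp\widehat\fg$ has kernel exactly $N$. Hence, $H\to\exp\fg_n$ factors through $\Gamma$, and the groups
\[
\Lambda_n=\ker(\Gamma\to\exp\fg_n)
\]
form an admissible chain in $\Gamma$. By Step~1 and Proposition~\ref{prop:transfer}, the rows of $B_i$ are dependent over $\Q[\Gamma/\Lambda_n]$ for all large $n$.

The homomorphism $\Q[\Gamma/\Lambda_n]\to\widehat U(\fg_n)$ is injective. Indeed, the elements of $\exp\fg_n$ are group-like, so they define distinct characters of the graded dual algebra of $U(\fg_n)$, and distinct characters are linearly independent. Thus, for large $n$ there is a nonzero row $(v_1,\ldots,v_m,t)$ over $\widehat U(\fg_n)$ whose product with $B_i$ is zero. We have $t\ne0$, since $A$ is invertible over $\widehat U(\fg_n)$. Multiplying \eqref{eq:column} on the left by this row gives
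\[
t\cdot D_ir=0\quad\text{in }\widehat U(\fg_n).
\]
The ring $\widehat U(\fg_n)$ is a domain, being the completion of a graded domain. So, $D_ir$ vanishes in $\widehat U(\fg_n)$ for all large $n$. As $U(\fg)\to U(\fg_n)$ is bijective in degrees at most $n$, it vanishes in $\widehat U(\fg)$.

\emph{Step 3: We have $\ell\in\widehat{\fn_{s+1}}$.} By Step~2 and \eqref{eq:exp}, each $D_i\ell$ has zero image in $\widehat U(\ff/\fn_s)$. The homogeneous components of $\ell$ lie in $\fn_s$ by the induction hypothesis. Lemma~\ref{lem:magnus}, applied to each of them, shows that they lie in $[\fn_s,\fn_s]=\fn_{s+1}$.

Hence, $N\subseteq H\cap\exp\widehat{\fn_{s+1}}$. The reverse inclusion holds because $\fn_{s+1}\subseteq\fn$. This proves \eqref{eq:claim}, and with it Proposition~\ref{prop:injective}. \qed

\section{Specialization to power series}\label{sec:specialization}

We now pass from $\tau$ to homomorphisms with values in $\cG(\Q)$. Let $\psi\in\cG(\Q)$ act on $\Q[[z]]$ by $p\mapsto p\circ\psi^{-1}$. This identifies $\cG(\Q)$ with the group of operators $\exp X$, where $X\in z^2\Q[[z]]\,d/dz$. Each coefficient of $X$ is a polynomial in the coefficients of $\psi$, and conversely. Also, $\psi\equiv z\pmod{z^k}$ if and only if $X\in z^k\Q[[z]]\,d/dz$.

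Let $\varphi=(\varphi_1,\ldots,\varphi_d)\in\cG(\Q)^d$, and write
\[
\varphi_i=z+{\textstyle\sum_{j\ge1}}\,a_{ij}z^{j+1}=\exp X_i.
\]
A bracket of length $n$ in the $X_i$ is divisible by $z^{n+1}$. Hence, there is a continuous homomorphism
\[
\rho_\varphi\colon M\longrightarrow\cG(\Q)\quad\text{defined by}\quad\exp\ell\longmapsto\exp\ell(X_1,\ldots,X_d),
\]
and $\rho_\varphi(x_i)=\varphi_i$. For fixed $r\in M$, each coefficient of $\rho_\varphi(r)$ is a polynomial over $\Q$ in finitely many of the $a_{ij}$. Countably many nonzero polynomials may have no common nonvanishing point over $\Q$, so we need the following lemma, which allows any initial coefficients to be prescribed.

\begin{lemma}\label{lem:jets}
Let $r\in M$ with $\tau(r)\ne1$, and let $k\ge0$. Any choice of integers $a_{ij}$ for $j\le k$ extends to a tuple $\varphi\in\cG(\Z)^d$ with $\rho_\varphi(r)\ne1$.
\end{lemma}

\begin{proof}
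Suppose that every extension satisfies $\rho_\varphi(r)=1$. A polynomial vanishing at all integer points is zero; hence, the same equality holds when the coefficients with $j>k$ are arbitrary rational numbers. For $\lambda\in\Q^\times$, the continuous automorphism $\psi(z)\mapsto\lambda^{-1}\psi(\lambda z)$ of $\cG(\Q)$ multiplies $a_{ij}$ by $\lambda^j$ and preserves the condition $\rho_\varphi(r)=1$. So, this condition holds when the initial coefficients are $\lambda^ja_{ij}$ and the others are arbitrary. Being polynomial in $\lambda$, it also holds for $\lambda=0$. Writing $r=\exp\ell$, we obtain
\begin{equation}\label{eq:vanish}
\ell(X_1,\ldots,X_d)=0\quad\text{for all }X_1,\ldots,X_d\in z^{k+2}\Q[[z]]\,d/dz.
\end{equation}

Since $\tau(r)\ne1$, some homogeneous component $\ell_m$ of $\ell$ gives a nonzero differential polynomial $\ell_m(f)$. A polynomial in $z^{k+2}\Q[z]$ can have any prescribed finite jet at $z=1$. Hence, there are $p_1,\ldots,p_d\in z^{k+2}\Q[z]$ with $\ell_m(p_1,\ldots,p_d)\ne0$. Taking $X_i=tp_i\,d/dz$ in \eqref{eq:vanish} gives
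\[
{\textstyle\sum_n}\,t^n\ell_n(p_1,\ldots,p_d)=0\quad\text{for all }t\in\Q.
\]
The coefficient of each power of $z$ on the left is a polynomial in $t$. Therefore, $\ell_m(p_1,\ldots,p_d)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:specialization}
Let $H$ be a countable subgroup of $M$ on which $\tau$ is injective. There is a tuple $\varphi\in\cG(\Z)^d$ such that $\rho_\varphi$ is injective on $H$.
\end{proposition}

\begin{proof}
Enumerate the nonidentity elements of $H$ as $r_1,r_2,\ldots$. Suppose the $a_{ij}$ with $j\le k$ have been chosen so that $\rho_\varphi(r_1),\ldots,\rho_\varphi(r_{n-1})$ are nontrivial for every extension $\varphi$. By Lemma~\ref{lem:jets}, some extension has $\rho_\varphi(r_n)\ne1$. This inequality is witnessed by one coefficient, which depends on only finitely many $a_{ij}$. We fix the values of this extension for $j\le k'$, with $k'>k$ large enough to include those $a_{ij}$, and continue. The resulting tuple has the required property.
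\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1} and complements}\label{sec:proof}

In \S\ref{ss:formal}, we deduce parts (i)--(iii) of Theorem~\ref{thm:main} from Propositions~\ref{prop:injective} and~\ref{prop:specialization}. Part (iv) is proved in \S\ref{ss:real}. We discuss $p$-adic convergence in \S\ref{ss:padic} and the hypotheses in \S\ref{ss:hypotheses}. The trivial group is excluded throughout.

\subsection{Formal embeddings}\label{ss:formal}

(i) Truncation of power series shows that $\cG(k)$ is residually torsion-free nilpotent, hence so are its subgroups. Conversely, suppose $G$ is residually torsion-free nilpotent, and let $d=\dim H_1(G;\Q)$. Choose a homomorphism $F\to G$ inducing an isomorphism on $H_1(-;\Q)$. It induces a surjection on $H_2(-;\Q)$, since $H_2(G;\Q)=0$. By the rational form of the theorem of Stallings \cite[Theorem~7.3]{Stallings}, a homomorphism with these two properties induces isomorphisms on the factors of the rational lower central series tensored with $\Q$. It therefore identifies the Malcev completion of $F/\gamma_nF$ with that of $G/\gamma_nG$ modulo torsion, for every $n$. In the limit, we obtain a homomorphism $G\to M$ whose composite with $F\to G$ is the inclusion. It is injective because $G$ is residually torsion-free nilpotent. By Propositions~\ref{prop:injective} and~\ref{prop:specialization}, $G$ embeds in $\cG(\Q)\subseteq\cG(k)$.

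(ii) Let $G$ be finitely generated and parafree, with $G/\gamma_2G\simeq\Z^d$. Choose a homomorphism $F\to G$ inducing an isomorphism of abelianizations. The induced maps $F/\gamma_nF\to G/\gamma_nG$ are surjections between isomorphic finitely generated nilpotent groups; hence, they are bijective. Since $G$ is residually nilpotent, we obtain inclusions
\[
F\le G\le\varprojlim F/\gamma_nF\le M,
\]
where the inverse limit is the closure of $F$ in $M$. By Propositions~\ref{prop:injective} and~\ref{prop:specialization}, $\rho_\varphi$ is injective on $G$ for some $\varphi\in\cG(\Z)^d$. As $\rho_\varphi$ is continuous and $\cG(\Z)$ is closed in the $z$-adic topology, $\rho_\varphi(G)\subseteq\cG(\Z)$.

(iii) Since $M$ is a $\Q$-group, the inclusion of $F$ extends to a homomorphism $F^\Q\to M$. Every homomorphism from $F^\Q$ to a nilpotent $\Q$-group factors through this map, because it is determined by the images of the $x_i$. By Jaikin-Zapirain \cite{Jaikin}, $F^\Q$ is residually torsion-free nilpotent; hence, the map is injective, and we regard $F^\Q$ as a subgroup of $M$.

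Each element of $F^\Q$ lies in the last term of a finite chain
\begin{equation}\label{eq:tower}
F=H_0\le H_1\le\cdots\le H_m\le F^\Q,\quad\text{where}\quad H_j=\langle H_{j-1},u_j\rangle\ \text{ and }\ u_j^{n_j}\in H_{j-1}
\end{equation}
for some integers $n_j\ge1$. The classes of the $x_i$ form a basis of $H_1(H_m;\Q)$, so $\tau$ is injective on $H_m$ by Proposition~\ref{prop:injective}. Therefore, $\tau$ is injective on the countable group $F^\Q$. By Proposition~\ref{prop:specialization}, there is a tuple $\varphi\in\cG(\Z)^d$ for which $\rho_\varphi$ embeds $F^\Q$ in $\cG(\Q)$. \qed

\subsection{Real analytic embeddings}\label{ss:real}

Let $\chi\colon F^\Q\to\Q^d$ be the homomorphism sending $x_1,\ldots,x_d$ to the standard basis.

\begin{proposition}\label{prop:real}
Let $H_m$ be as in \eqref{eq:tower}, and suppose $\chi(u_j)\ne0$ for $1\le j\le m$. Then, $H_m$ embeds in $\Diff(\R,0)$.
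\end{proposition}

\begin{proof}
Let $\cG^+$ be the group of real formal series $\psi=\mu z+\sum_{j\ge1}b_jz^{j+1}$ with $\mu>0$. The coefficient of $z^{j+1}$ in the $n$-th iterate of $\psi$ is
\[
\mu^{n-1}\bigl(1+\mu^j+\cdots+\mu^{(n-1)j}\bigr)b_j+(\text{a polynomial in }\mu,b_1,\ldots,b_{j-1}).
\]
The factor in front of $b_j$ is positive. Hence, $\cG^+$ is a $\Q$-group, and each coefficient of an $n$-th root is a real analytic function of finitely many coefficients of the given series.

For real numbers $t_i$ and $a_{ij}$, let $\rho\colon F^\Q\to\cG^+$ be the homomorphism with
\[
\rho(x_i)=e^{t_i}z+{\textstyle\sum_{j\ge1}}\,a_{ij}z^{j+1}.
\]
For $r\in F^\Q$, each coefficient of $\rho(r)-z$ is a real analytic function of finitely many of these parameters, defined for all their real values. If $r\ne1$, then one of these functions is not identically zero, by Theorem~\ref{thm:main}(iii). Its zero set therefore has Lebesgue measure zero. Choose all parameters independently and uniformly in $[0,1]$. Since $F^\Q$ is countable, almost surely $\rho$ is injective and $t_1,\ldots,t_d$ are linearly independent over $\Q$. We fix such a choice.

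The series $\rho(x_i)$ converge, as their coefficients are bounded. Suppose $\rho(H_{j-1})$ consists of convergent series, and let $\psi=\rho(u_j^{n_j})$. The multiplier of $\psi$ is $\lambda=\exp\bigl(\sum_it_i\chi(u_j^{n_j})_i\bigr)$, so $\lambda>0$ and $\lambda\ne1$. By Koenigs's theorem (see Milnor \cite[Theorem~8.2]{Milnor}), there is a unique convergent series $h=z+\cdots$ with $\psi=h^{-1}\circ(\lambda z)\circ h$, and $h$ is real by uniqueness. Since roots in $\cG^+$ are unique,
\[
\rho(u_j)=h^{-1}\circ(\lambda^{1/n_j}z)\circ h.
\]
This series converges. By induction, $\rho(H_m)\subseteq\Diff(\R,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
If $w\in F$ is nontrivial and is not a proper power, then the natural map
\[
\langle F,u\mid u^n=w\rangle\longrightarrow F^\Q
\]
is injective for every $n\ge1$. This is the first step in the construction of $F^\Q$ by amalgamated products; see Baumslag \cite{Baumslag1960} and Myasnikov--Remeslennikov \cite{MyasnikovRemeslennikov}. Take $d=2$, $w=x_1^2x_2^2$, and $n=2$. Setting $a=x_1$, $b=x_2$, and $c=u^{-1}$ identifies the group on the left with $\Pi$. Thus, $\Pi$ embeds in $\cG(\Q)$ by (iii). Since $\chi(u)=(1,1)\ne0$, it embeds in $\Diff(\R,0)$ by Proposition~\ref{prop:real}.
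\end{proof}

\subsection{Convergence over \texorpdfstring{$\Q_p$}{Qp}}\label{ss:padic}

Over $\Q_p$, no condition on the multipliers is needed to extract convergent roots.

\begin{proposition}\label{prop:padic}
Let $\varphi\in\cG(\Z)^d$, and let $p$ be a prime. Every series in $\rho_\varphi(F^\Q)$ has positive radius of convergence over $\Q_p$. In particular, $F^\Q$ embeds in the group of $p$-adic analytic germs tangent to the identity.
\end{proposition}

\begin{proof}
The convergent series form a subgroup of $\cG(\Q_p)$ containing the $\varphi_i$. It suffices to show that it contains the $n$-th root of each of its elements $\psi$. Let $e=v_p(n)+1$. After conjugation by a dilation, we may assume that $\psi\in z+p^ez^2\Z_p[[z]]$. The operator $\Delta\colon q\mapsto q\circ\psi-q$ then maps $\Z_p[[z]]$ into $p^e\Z_p[[z]]$. The formal $n$-th root of $\psi$ is
\[
\sum_{j\ge0}\binom{1/n}{j}\Delta^j(z).
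\]
Since the $p$-adic valuation of $\binom{1/n}{j}$ is at least $-je$, this series lies in $\Z_p[[z]]$ and therefore converges. The last assertion follows by taking $\varphi$ as in \S\ref{ss:formal}(iii).
\end{proof}

\subsection{The hypotheses}\label{ss:hypotheses}

\begin{remark}\label{rem:hypotheses}
In characteristic zero, two nonzero formal vector fields on the line commute only if they are proportional. Hence, the centralizer of every nonidentity element of $\cG(k)$ is abelian. For $d\ge2$, the group $F\times\Z$ is therefore residually torsion-free nilpotent but does not embed in $\cG(k)$. This shows that the condition $H_2(G;\Q)=0$ cannot be omitted from Theorem~\ref{thm:main}(i).

Likewise, the condition on $H_1(H;\Q)$ cannot be omitted from Proposition~\ref{prop:injective}. The Lie algebra of vector fields on the line satisfies the standard Lie identity of degree $5$, so $\fn\ne0$ for $d\ge2$. If $0\ne\ell\in\fn$, then $\tau$ is not injective on the finitely generated group $\langle F,\exp\ell\rangle$.
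\end{remark}

\end{document}
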